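\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\ee}{{\bf e}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\BBox}{\hspace{1mm}\vrule height6pt width5.5pt depth0pt
                   \hspace{6pt}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{gou}{Goursat Problem}

\title{Orthogonal systems in Cayley parameters:\\
a short proof of $C^\infty$-approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

Coordinate systems whose coordinate surfaces meet at right angles are among
the oldest objects of differential geometry. Their classical theory, collected
in Darboux's treatise \cite{Dar}, rests on the Lam\'e equations and on Dupin's
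theorem, by which the coordinate lines are curvature lines of the coordinate
surfaces. Today the Lam\'e equations are also a standard example of an
integrable system \cite{Zak}. The discrete counterpart of an orthogonal system
is a lattice whose elementary quadrilaterals are inscribed in circles. It was
introduced by Bobenko \cite{Bob}, and in arbitrary dimension by
Cie\'sli\'nski, Doliwa and Santini \cite{CDS}.

Bobenko, Matthes and Suris \cite{BMS} proved that such lattices approximate
smooth orthogonal systems with all derivatives. Their general convergence
theorem for hyperbolic systems \cite{BMS2} does not apply directly to the
Lam\'e equations, so they use it twice. It is applied to the coordinate
surfaces, described by Clifford algebra frames after a splitting of the
orthogonality constraint, and also to conjugate nets. Circularity is then
recovered from Miquel's theorem. The later exposition \cite{BS} keeps this
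two-stage plan. For surfaces in $\rz^3$, Bobenko and Tsarev \cite{BT} obtained
an approximation of order $\eps^2$ by inscribed circular nets.

In this paper we give a direct, self-contained proof of the main theorem of
\cite{BMS}. Below, $\delta^\alpha$ is the forward difference quotient
corresponding to the partial derivative $\partial^\alpha$.

\begin{thm}\label{thm:main}
Let $\cF_1,\cF_2,\cF_3$ be smooth umbilic free surface patches in $\rz^3$
around a common point $X$. Suppose that they meet pairwise along three distinct
curvature lines $X_1=\cF_2\cap\cF_3$, $X_2=\cF_3\cap\cF_1$,
$X_3=\cF_1\cap\cF_2$, and orient these curves. Then, for all small $r>0$:
\begin{enumerate}
\item There is exactly one orthogonal coordinate system
$x:B=[0,r]^3\to\rz^3$ which maps each face $\xi_i=0$ into $\cF_i$, and whose
restriction to the $i$-th axis is the arc-length parametrization of $X_i$
starting at $X$.
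\item There are discrete orthogonal systems
$x^\eps:B\cap(\eps\gz)^3\to\rz^3$, $0<\eps\le r$, such that for every
multi-index $\alpha$, including $\alpha=0$,
\begin{equation}\label{eq:rate}
\sup|\delta^\alpha x^\eps-\delta^\alpha x|\le C_\alpha\eps^2,\qquad
\sup|\delta^\alpha x^\eps-\partial^\alpha x|\le C_\alpha\eps,
\end{equation}
with constants $C_\alpha$ independent of $\eps$.
\end{enumerate}
\end{thm}

The proof rests on a choice of variables. The position and the orthonormal
frame of an orthogonal system form a Euclidean motion, and Cayley's formula
encodes this motion in a skew-symmetric matrix $(a_{jk})$. In these variables
the structure equations become
\begin{equation}\label{eq:E}
\delta_i a_{jk}=a_{ki}\,\delta_i a_{ji}-a_{ji}\,\delta_i a_{ki},
\qquad i\notin\{j,k\}.
\end{equation}
With $\delta_i=\partial_i$, eq.~(\ref{eq:E}) describes smooth orthogonal
systems. With difference quotients, {\em the same equation} produces exactly
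circular lattices. There is no additional constraint. The right-hand side is
bilinear, and one contraction argument gives existence, uniqueness, smoothness
and convergence.

Some comments on the scope:
\begin{itemize}
\item The argument does not depend on the dimensions. We carry it out for
$m$-dimensional systems in $\rz^N$ (Theorem \ref{thm:os}), which is the
generality of \cite[Theorem 6]{BMS}.
\item The theorem of \cite{BMS} asserts the second estimate in
(\ref{eq:rate}). The sharper first one comes at no extra cost.
\item Conjugate nets and the Jonas and Ribaucour transformations, which are
the subject of other theorems in \cite{BMS}, are not treated here.
\end{itemize}

Several ideas are borrowed. Discrete frames related by reflections are due to
Bobenko and Hertrich-Jeromin \cite{BHJ}. Solving for the frame in order to
construct smooth orthogonal coordinates is the approach of DeTurck and Yang
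\cite{DY}. Successive approximation for Goursat problems goes back to Darboux
\cite{Dar,BJK}, and deducing smooth identities from discrete ones follows
\cite{BMS}. We have not met eq.~(\ref{eq:E}) in the literature, but its index
pattern and Goursat data are those of the $M$-system of Bobenko and Schief
\cite{BSch}. The explicit solutions in Proposition \ref{prp:cons} are a
finite-dimensional variant of dressing with a skew-symmetric kernel
\cite{Zak}; compare also \cite{LM}.

Sect.~\ref{sect:approx} solves the Goursat problem for (\ref{eq:E}) and
proves convergence. Sect.~\ref{sect:os} explains the geometric meaning of the
equation. In Sect.~\ref{sect:final} the two are combined.

\section{The approximation theorem}\label{sect:approx}

\subsection{Notations}

Fix integers $2\le m\le N$. Put $B(r)=[0,r]^m$ and
$B^\eps(r)=B(r)\cap(\eps\gz)^m$, and let $\PP_{ij}$ be the
$(\xi_i,\xi_j)$-plane. For $1\le i\le m$ and $\eps>0$ set
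\[
\tau_if(\xi)=f(\xi+\eps\ee_i),\quad
\delta_if=\frac{\tau_if-f}{\eps},\quad
I_if(\xi)=\eps\!\!\sum_{s\in\eps\gz,\;0\le s<\xi_i}\!\!f|_{\xi_i=s}\,.
\]
The value $\eps=0$ stands for the continuous case. Then $B^0(r)=B(r)$,
functions are smooth, $\tau_i={\rm id}$, $\delta_i=\partial_i$, and
$I_i=\int_0^{\xi_i}$. We write $I_i^\eps$ if $\eps$ has to be displayed. For
column vectors, $u\wedge w=uw^T-wu^T$.

Throughout this section $r=1$ and $0\le\eps\le1$. For $n\ge1$,
$0<\lambda\le1$ and a function $f$ on $B^\eps(1)$, define
\[
\|f\|_{n,\lambda}=\sum_{\alpha\in\{0,\ldots,n\}^m}c_\alpha\sup|\delta^\alpha f|,
\qquad
c_\alpha=\prod_{i=1}^m\frac{\lambda^{\max(\alpha_i-1,\,0)}}{\alpha_i!}\,.
\]
Each supremum runs over the points where $\delta^\alpha f$ is defined, and is
zero if there are none. For vectors and matrices we take the maximum over the
entries. The norm with $n=1$ does not involve $\lambda$ and is denoted by
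$\|f\|$. The purpose of the weights is that
\begin{equation}\label{eq:lambda}
\|f\|\le\|f\|_{n,\lambda},\qquad
\lim_{\lambda\to0}\|f\|_{n,\lambda}=\|f\|.
\end{equation}
None of these norms increases when some variables are set to zero. Nor does
any increase when a smooth function is restricted to a lattice, because
$\delta^\alpha f$ is an average of $\partial^\alpha f$.

If $G$ vanishes for $\xi_i=0$, then $G=I_i\delta_iG$. For $\alpha_i=0$ this
gives $\sup|\delta^\alpha G|\le\sup|\delta^{\alpha+\ee_i}G|$, while
$c_\alpha=c_{\alpha+\ee_i}$. Hence
\begin{equation}\label{eq:G}
\|G\|_{n,\lambda}\le2\sum_{\alpha:\,\alpha_i\ge1}c_\alpha\sup|\delta^\alpha G|.
\end{equation}

\begin{lem}\label{lem:norm}
For all $\eps$, $n$ and $\lambda$,
\[
\|fh\|_{n,\lambda}\le\|f\|_{n,\lambda}\|h\|_{n,\lambda},\qquad
\|I_i(f\delta_ih)\|_{n,\lambda}\le2\|f\|_{n,\lambda}\|h\|_{n,\lambda}.
\]
\end{lem}
{\bf Proof.} The first inequality follows from the Leibniz rule
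\[
\delta^\alpha(fh)=\sum_{\beta\le\alpha}\binom{\alpha}{\beta}\,
\delta^\beta f\cdot\tau^\beta\delta^{\alpha-\beta}h
\]
and from $\binom{\alpha}{\beta}c_\alpha\le c_\beta c_{\alpha-\beta}$. If
$\alpha_i\ge1$, then
$\delta^\alpha I_i(f\delta_ih)=\delta^{\alpha-\ee_i}(f\delta_ih)$ expands into
the same products, with the coefficients
$\binom{\alpha-\ee_i}{\beta}\le\binom{\alpha}{\beta}$. Now use (\ref{eq:G}).
\BBox

\subsection{Goursat problem and consistency}

The unknown is a skew-symmetric matrix function $a=(a_{jk})_{0\le j,k\le N}$,
and (\ref{eq:E}) is imposed for all $1\le i\le m$ and $j,k\ne i$. With
$w_i=\ee_i+a\ee_i\in\rz^{N+1}$, the system reads
\begin{equation}\label{eq:wedge}
\delta_ia=\delta_iw_i\wedge w_i,\qquad\mbox{or, for $\eps>0$,}\qquad
\tau_ia-a=\tau_iw_i\wedge w_i.
\end{equation}
(In row and column $i$ these are identities.)

Let $\pi_{jk}$ be the projection which sets $\xi_l=0$ for all
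$l\notin\{j,k\}$. By {\em Goursat data} we mean a skew-symmetric matrix
function $\phi$ with $\phi_{jk}=\phi_{jk}\circ\pi_{jk}$. Thus $\phi_{jk}$
depends only on $\xi_j$ and $\xi_k$, where we agree that $\xi_j=0$ for $j=0$
and for $j>m$.

\begin{gou}\label{gou}
Given Goursat data $\phi$, find a solution $a$ of (\ref{eq:E}) on $B^\eps(1)$
with $a_{jk}\circ\pi_{jk}=\phi_{jk}$ for all $j,k$.
\end{gou}

An entry may have several evolution directions, so the problem is
overdetermined. We establish consistency by writing down enough solutions.

\begin{prp}\label{prp:cons}
Fix $\eps>0$, and let $V$ be the finite-dimensional space of Goursat data on
$B^\eps(1)$. For all $\phi$ near $0\in V$, Goursat problem \ref{gou} has a
solution, which tends to $0$ as $\phi\to0$.
\end{prp}
{\bf Proof.} Use as labels the pairs $(j,s)$, where $0\le j\le N$ and $s$ is a
possible lattice value of $\xi_j$. Regard $\Phi\in V$ as one large constant
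skew-symmetric matrix, with the entry $\Phi_{jk}|_{\xi_j=s,\,\xi_k=t}$ in row
$(j,s)$ and column $(k,t)$. Let $e_{j,s}$ be the basis vectors. For small
$\Phi$ define the skew-symmetric matrices
\[
J(\xi)=\sum_{i=1}^m\sum_{0\le s<\xi_i}e_{i,s}\wedge e_{i,s+\eps},\qquad
M(\xi)=\Phi+\Phi J\Phi+\Phi J\Phi J\Phi+\cdots,
\]
and let $a_{jk}(\xi)$ be the entry of $M(\xi)$ in row $(j,\xi_j)$ and column
$(k,\xi_k)$.

Fix $\xi$ and $i$, and write $e=e_{i,\xi_i}$, $e^+=e_{i,\xi_i+\eps}$,
$M^+=\tau_iM$. Since $M=\Phi(1-J\Phi)^{-1}$ and
$M^+=(1-\Phi\,\tau_iJ)^{-1}\Phi$, we have
\[
M^+-M=M^+(e\wedge e^+)M=(M^+e^+)(Me)^T-(M^+e)(Me^+)^T.
\]
Apply this to $e$ and to $e^+$. With $\mu=e\cdot Me^+$ the result is
$Me=(1+\mu)M^+e$ and $Me^+=(1+\mu)M^+e^+$. Therefore the last term equals
$(Me)(M^+e^+)^T$, and
\[
M^+-M=M^+e^+\wedge Me.
\]
For $j,k\ne i$, the entry in row $(j,\xi_j)$ and column $(k,\xi_k)$ says that
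\[
\tau_ia_{jk}-a_{jk}=a_{ki}\,\tau_ia_{ji}-a_{ji}\,\tau_ia_{ki},
\]
which is (\ref{eq:E}). The Goursat data of this solution are
$\Phi+O(\|\Phi\|^2)$. By the inverse function theorem they fill a neighborhood
of $0$ in $V$. \BBox

\subsection{Existence and convergence}

Set $\eta=1/(32N)$.

\begin{thm}\label{thm:approx}
Let $\phi$ be smooth Goursat data on $B(1)$ with $\|\phi\|<\eta$.
\begin{enumerate}
\item For each $\eps\in[0,1]$, Goursat problem \ref{gou} has exactly one
solution $a^\eps$ with $\|a^\eps\|\le2\eta$. The solution $a=a^0$ is smooth.
\item For each $n$ there are $\lambda$ and $K$ such that, for all $\eps$,
\[
\|a^\eps\|_{n,\lambda}<2\eta,\qquad\|a^\eps-a\|_{n,\lambda}\le K\eps^2.
\]
\end{enumerate}
\end{thm}
{\bf Proof.} {\em Step 1: a fixed point.} Integrate the equations for $a_{jk}$
from $\pi_{jk}\xi$ to $\xi$, taking the directions $i\notin\{j,k\}$ in
increasing order. This shows that every solution of the Goursat problem
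satisfies
\begin{equation}\label{eq:fix}
a=\phi+Q^\eps(a,a),
\end{equation}
where
\[
Q^\eps(a,b)_{jk}=\sum_{1\le i\le m,\;i\ne j,k}
\Big[I^\eps_i(a_{ki}\,\delta_ib_{ji}-a_{ji}\,\delta_ib_{ki})\Big]
\circ\pi^i_{jk},
\]
and $\pi^i_{jk}$ sets $\xi_l=0$ for all $l>i$ with $l\notin\{j,k\}$.
Conversely, a solution of (\ref{eq:fix}) has the Goursat data $\phi$.

Given $n$, use (\ref{eq:lambda}) to choose $\lambda$ with
$\|\phi\|_{n,\lambda}<\eta$ on $B(1)$, and hence on every lattice. By Lemma
\ref{lem:norm},
\[
\|Q^\eps(a,b)\|_{n,\lambda}\le4N\|a\|_{n,\lambda}\|b\|_{n,\lambda}.
\]
So the map $a\mapsto\phi+Q^\eps(a,a)$ sends the ball
$\|a\|_{n,\lambda}\le2\eta$ into the ball of radius $3\eta/2$, with Lipschitz
constant $16N\eta=1/2$. Its iterates starting at $0$ do not depend on $n$, and
they converge in each of these norms. Their limit $a^\eps$ solves
(\ref{eq:fix}), satisfies $\|a^\eps\|_{n,\lambda}<2\eta$, and is smooth if
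$\eps=0$. The case $n=1$ gives uniqueness.

{\em Step 2: the error.} Both $a^\eps$ and the restriction of $a=a^0$ to the
lattice lie in the ball, so the Lipschitz bound yields
\[
\|a^\eps-a\|_{n,\lambda}\le2\,\|Q^0(a,a)-Q^\eps(a,a)\|_{n,\lambda}.
\]
Each entry on the right is a sum of terms $G\circ\pi^i_{jk}$, where
\[
G=I_i^0(f\partial_ih-h\partial_if)-I_i^\eps(f\delta_ih-h\delta_if)
\]
and $f,h$ are entries of $a$. Writing $f_t(\xi)=f(\xi+t\ee_i)$, we have
\[
\delta_iG=\frac1\eps\int_0^\eps
\Big((f_t-f)\,\partial_ih_t-(h_t-h)\,\partial_if_t\Big)\,dt.
\]
The integrand is smooth in $(\xi,t)$ and vanishes at $t=0$ together with its
first $t$-derivative. So it is $O(t^2)$, as are all its $\xi$-derivatives.
Hence $\delta_iG$ and all its difference quotients are $O(\eps^2)$, and
(\ref{eq:G}) gives $\|G\|_{n,\lambda}=O(\eps^2)$. This proves the second
estimate of part 2.

{\em Step 3: the fixed point satisfies all of (\ref{eq:E}).} Fix $\eps>0$.
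Step 1 with $n=1$ applies to every $\phi$ in the ball
$U=\{\phi\in V:\|\phi\|<\eta\}$. At the fixed point the derivative of
$Q^\eps(a,a)$ has norm at most $1/2$. By the analytic implicit function
theorem, the fixed point is a real-analytic function of $\phi\in U$, and so is
the difference of the two sides of (\ref{eq:E}). Near $\phi=0$ this difference
vanishes, because by uniqueness the fixed point is the solution from
Proposition \ref{prp:cons}. As $U$ is connected, it vanishes on all of $U$.

Thus $a^\eps$ solves (\ref{eq:E}) for $\eps>0$. By Step 2, $a^\eps\to a$ and
$\delta_ia^\eps\to\partial_ia$ uniformly, so $a$ solves (\ref{eq:E}) for
$\eps=0$. \BBox

\section{Orthogonal systems}\label{sect:os}

\subsection{Basic definitions}

\begin{dfn}
A smooth immersion $x:B(r)\to\rz^N$ is an {\em orthogonal system} if
$\partial_ix\cdot\partial_jx=0$ and
$\partial_i\partial_jx\in{\rm span}(\partial_ix,\partial_jx)$ for all $i\ne j$.
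For $m=N$ it is called an {\em orthogonal coordinate system}, and for $m=2$ a
{\em C-surface}.
\end{dfn}
\begin{dfn}
A map $x:B^\eps(r)\to\rz^N$, $\eps>0$, is a {\em discrete orthogonal system}
if the vertices $x,\tau_ix,\tau_i\tau_jx,\tau_jx$ of each elementary
quadrilateral lie on a circle.
\end{dfn}
{\bf Remarks.}
\begin{itemize}
\item For $m=N$ the condition on $\partial_i\partial_jx$ follows from
orthogonality; this is Dupin's theorem.
\item C-surfaces in $\rz^3$ are the curvature line parametrizations.
\end{itemize}

A {\em frame} is a map $g$ from $B^\eps(r)$ to the Euclidean motions
$p\mapsto x+Rp$, $R\in SO(N)$. We call $x$ its position and put $v_k=R\ee_k$.

\subsection{Cayley parameters}

Split a skew-symmetric matrix $a$ into the block $A=(a_{jk})_{1\le j,k\le N}$
and the column $y=(a_{j0})_{1\le j\le N}$. Cayley's formula assigns to it the
motion $g$ defined by
\[
q=g(p)\quad\Longleftrightarrow\quad q-p=A(q+p)+y,
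\]
that is,
\[
R=(1-A)^{-1}(1+A),\qquad x=(1-A)^{-1}y.
\]
This is a diffeomorphism onto the open set of motions with $R+1$ invertible.
The inverse is given by $A=(R-1)(R+1)^{-1}$ and $y=(1-A)x$.

Let a prime denote the deletion of the $0$-th component of a vector in
$\rz^{N+1}$, and put $z=\ee_0+p+q$. Then
\begin{equation}\label{eq:cayley}
q=g(p)\quad\Longleftrightarrow\quad q-p=(az)'.
\end{equation}
Since $R+1$ is invertible, $p\mapsto z=\ee_0+p+g(p)$ is an affine bijection
from $\rz^N$ onto the hyperplane $z_0=1$. For $q=g(p)$ we have
\begin{equation}\label{eq:w}
w_i\cdot z=z_i-(az)_i=2p_i,\qquad w_i'=(1+A)\ee_i=(1-A)v_i.
\end{equation}

\subsection{Continuous orthogonal systems}

\begin{dfn}
A smooth frame is {\em adapted} if, for each $i\le m$, the vectors
$\partial_ix$ and $\partial_iv_k$ $(k\ne i)$ are multiples of $v_i$.
Equivalently, $\partial_i(g(p))\in\rz v_i$ for every fixed $p$ with $p_i=0$.
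\end{dfn}

\begin{lem}\label{lem:frame}
a) If the position $x$ of an adapted frame has $\partial_ix\ne0$ for all $i$,
then it is an orthogonal system.

b) Let $x$ be an orthogonal system (or a regular curve, $m=1$) such that
$x(0)=0$ and each $\partial_ix(0)$ is a positive multiple of $\ee_i$. Then $x$
is the position of exactly one adapted frame that is the identity at $\xi=0$.
\end{lem}
{\bf Proof.} a) Write $\partial_ix=h_iv_i$. These vectors are orthogonal, and
$\partial_j(h_iv_i)\in{\rm span}(v_i,v_j)$ for $j\ne i$.

b) For $j\le m$ we must take $v_j=\partial_jx/|\partial_jx|$. If $i\ne j$, then
$\partial_iv_j$ lies in ${\rm span}(v_i,v_j)$ and is orthogonal to $v_j$, so it
is a multiple of $v_i$. It follows that a normal field $v$ has
$\partial_iv\cdot v_j=0$ for these $j$. So for $k>m$ the conditions on $v_k$
say precisely that it is parallel in the normal bundle. All shape operators
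are diagonal in the basis $v_1,\ldots,v_m$. They commute, and by the Ricci
equation the normal bundle is flat. Hence parallel normal fields with
$v_k(0)=\ee_k$ exist and are unique. \BBox

\begin{prp}\label{prp:smooth}
The frame of a smooth matrix function $a$ is adapted if and only if $a$ solves
(\ref{eq:E}) with $\eps=0$.
\end{prp}
{\bf Proof.} Differentiating (\ref{eq:cayley}) at fixed $p$ gives
$(1-A)\partial_iq=((\partial_ia)z)'$. By (\ref{eq:w}), the frame is adapted if
and only if, for each $i$,
\begin{equation}\label{eq:ad}
((\partial_ia)z)'\in\rz w_i'\quad\mbox{whenever}\quad z_0=1,\;z\cdot w_i=0.
\end{equation}
This clearly follows from (\ref{eq:wedge}).

Conversely, assume (\ref{eq:ad}). The vectors $n_k=\ee_k-a_{ki}\ee_i$,
$k\ne i$, are orthogonal to $w_i$. Taking $z=n_0$ and $z=n_0+n_k$ $(k\ge1)$
shows that $((\partial_ia)n_k)'\in\rz w_i'$ for all $k\ne i$. Hence
$n_j\cdot(\partial_ia)n_k=0$ for $j\ge1$, and by skew-symmetry also for $j=0$.
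Written out, this is (\ref{eq:E}). \BBox

\subsection{Discrete orthogonal systems}

\begin{prp}\label{prp:discrete}
Let $a$ solve (\ref{eq:E}) with $\eps>0$, and let the operator norm $|A|$ be
less than $1/2$ everywhere. Then $x=(1-A)^{-1}y$ is a discrete orthogonal
system.
\end{prp}
{\bf Proof.} Let $s_i$ be the reflection $p\mapsto p-2p_i\ee_i$. We first show
that
\[
\sigma_i=(\tau_ig)\,s_i\,g^{-1}
\]
is a reflection in a hyperplane. Consider the points $q=g(p)$ for which
$z\cdot\tau_iw_i=0$. They form a hyperplane, since the $i$-th component of
$\tau_iw_i$ is $1$. For these points, (\ref{eq:wedge}) and (\ref{eq:w}) give
$(\tau_ia)z=az+2p_i\,\tau_iw_i$. As $(\tau_ia)\ee_i=\tau_iw_i-\ee_i$, we obtain
\[
\big((\tau_ia)(z-2p_i\ee_i)\big)'=(az)'+2p_i\ee_i=q-s_ip.
\]
Here $z-2p_i\ee_i=\ee_0+s_ip+q$, so (\ref{eq:cayley}) says that
$(\tau_ig)(s_ip)=q$. Thus the isometry $\sigma_i$ fixes a hyperplane
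pointwise. It reverses orientation, so it is a reflection. Moreover,
$\sigma_ix=\tau_ix$.

Around an elementary quadrilateral,
\[
(\tau_i\sigma_j)\,\sigma_i=(\tau_i\tau_jg)\,s_is_j\,g^{-1}
=(\tau_j\sigma_i)\,\sigma_j.
\]
The linear part of this motion is not the identity, because $|s_is_j-1|=2$,
whereas $|R-1|\le2|A|<1$ everywhere. So in both factorizations the two mirrors
intersect in an affine subspace of codimension two, namely the fixed point set
$L$ of the motion. All four reflections therefore preserve the orthogonal
projection of a point to $L$ and its distance from $L$. Hence the four vertices
lie on one circle with axis $L$. \BBox

\section{Approximation for orthogonal systems}\label{sect:final}

\begin{thm}\label{thm:os}
{\bf (approximation of an orthogonal system).}
Let smooth C-surfaces $\cS_{ij}$ in $\rz^N$, $1\le i<j\le m$, be defined near
$0$ on the planes $\PP_{ij}$, and suppose that they agree wherever two of them
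are defined. Then, for all small $r>0$:
\begin{enumerate}
\item There is exactly one orthogonal system $x:B(r)\to\rz^N$ equal to
$\cS_{ij}$ on each $\PP_{ij}\cap B(r)$.
\item There are discrete orthogonal systems $x^\eps:B^\eps(r)\to\rz^N$,
$0<\eps\le r$, satisfying (\ref{eq:rate}).
\end{enumerate}
\end{thm}
{\bf Proof.} {\em The data.} The images of the axes meet at right angles.
After an isometry, they meet at $0$ with tangent directions
$\ee_1,\ldots,\ee_m$. By Lemma \ref{lem:frame}, with the indices relabelled,
each $\cS_{ij}$ has an adapted frame that is the identity at $0$. These frames
agree on common axes, by the uniqueness for curves. Near $0$, their Cayley
parameters thus form a single matrix function $b$ on the union of the planes
$\PP_{ij}$, with $b(0)=0$. Define $\phi_{jk}=b_{jk}\circ\pi_{jk}$.

For a smooth $f$, the norm $\|f(\rho\,\cdot)\|$ is continuous and nondecreasing
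in $\rho\ge0$, and equals $|f(0)|$ at $\rho=0$. A dilation of $\xi$ and $\eps$
affects only $r$ and the constants in the theorem. So we may assume that $b$
has norm less than $\eta$ on each $\PP_{ij}\cap B(1)$. Then $\|\phi\|<\eta$.
Let $a^\eps$ be the solutions from Theorem \ref{thm:approx}, and put
\[
x^\eps=(1-A^\eps)^{-1}y^\eps,\qquad a=a^0,\qquad x=x^0.
\]

{\em Existence.} By Proposition \ref{prp:smooth}, the restrictions of $a$ and
$b$ to $\PP_{ij}$ solve the same Goursat problem in two variables. By Theorem
\ref{thm:approx} for $m=2$ they coincide, so $x=\cS_{ij}$ there. In particular,
all $\partial_ix$ are nonzero on $B(r)$ for small $r<1$. By Proposition
\ref{prp:smooth} and Lemma \ref{lem:frame}, $x$ is an orthogonal system on
$B(r)$.

{\em Uniqueness.} Let $\tilde x$ be another such system on $B(r)$, and let
$\tilde g$ be its frame from Lemma \ref{lem:frame}. On each $\PP_{ij}$ it
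restricts to the frame of $\cS_{ij}$. Let $\rho\in[0,r]$ be maximal such that
$\tilde g$ equals the frame of $a$ on $B(\rho)$, and suppose that $\rho<r$.
For $t$ slightly larger than $\rho$, the Cayley parameters $\tilde a$ of
$\tilde g$ are defined on $B(t)$. Also $\|\tilde a(t\,\cdot)\|<2\eta$ by
continuity, since $\|\tilde a(\rho\,\cdot)\|\le\|a\|<2\eta$. For $\eps=0$,
eq.~(\ref{eq:E}) is invariant under dilations. Hence $\tilde a(t\,\cdot)$ and
$a(t\,\cdot)$ both solve the Goursat problem with the data $\phi(t\,\cdot)$.
By Theorem \ref{thm:approx} they coincide, which contradicts the choice of
$\rho$. So $\tilde x=x$ on $B(r)$.

{\em Approximation.} Since $|A^\eps|\le2N\eta=1/16$, Proposition
\ref{prp:discrete} shows that $x^\eps$ is a discrete orthogonal system for
$\eps>0$. From $x^\eps=A^\eps x^\eps+y^\eps$ and $x=Ax+y$ we get
\[
x^\eps-x=A^\eps(x^\eps-x)+(A^\eps-A)x+(y^\eps-y).
\]
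Lemma \ref{lem:norm} and Theorem \ref{thm:approx} now give, for every $n$,
\[
\|x^\eps-x\|_{n,\lambda}\le\tfrac1{16}\|x^\eps-x\|_{n,\lambda}
+\big(N\|x\|_{n,\lambda}+1\big)K\eps^2.
\]
This proves the first estimate in (\ref{eq:rate}). The second follows, since
$\delta^\alpha x-\partial^\alpha x=O(\eps)$ for smooth $x$. \BBox
\medskip

\noindent
{\bf Proof of Theorem \ref{thm:main}.} Let $\{i,j,k\}=\{1,2,3\}$, $j<k$. As $X$
is not an umbilic, $\cF_i$ has curvature line coordinates near $X$. The curves
$X_j$ and $X_k$ are the two coordinate lines through $X$. Such coordinates are
unique up to a reparametrization of each variable separately. So there is
exactly one C-surface $\cS_{jk}$ in $\cF_i$ that restricts to the oriented
arc-length parametrizations of $X_j$ and $X_k$ on the axes. An orthogonal
coordinate system restricts to a C-surface on each face of $B$. It therefore
has the properties in part 1 if and only if these restrictions are the
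$\cS_{jk}$. Now apply Theorem \ref{thm:os} with $m=N=3$. \BBox
\medskip

\noindent
{\bf Remarks.}
\begin{itemize}
\item The construction is explicit. At a lattice point $\xi$, each entry of
$a^\eps$ is either prescribed or satisfies (\ref{eq:E}) along an edge ending at
$\xi$. One such equation per entry gives a diagonally dominant linear system
for $a^\eps(\xi)$. So $x^\eps$ is computed in $O(\eps^{-m})$ operations. On
$\PP_{ij}$ it depends only on $\cS_{ij}$ and the initial frame.
\item For small $\eps$, $x^\eps$ is the only discrete orthogonal system with
its values on the planes $\PP_{ij}$. Indeed, by (\ref{eq:rate}) the
quadrilaterals of $x^\eps$ are nondegenerate, and the planes of the three faces
of an elementary hexahedron at its last vertex have only that vertex in common.
Each of these planes is spanned by earlier vertices.
\end{itemize}

\end{document}
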